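\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf A short proof of existence and uniqueness of the self-similar solution to a reaction-diffusion equation with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar, Mu\~noz and S\'anchez proved that the equation
$$
u_t=\Delta u^m+|x|^{\sigma}u^p,
$$
with $m>1$, $\max\{-2,-N\}<\sigma<0$ and $1\leq p<1-\sigma(m-1)/2$, has exactly one compactly supported, radially symmetric, forward self-similar solution. We give a short and elementary proof, based on the mass flux of the profile. Existence follows from one estimate on the solutions whose flux changes sign. Uniqueness follows because two profiles, rescaled to the same mass, cross at most once, while a single crossing contradicts the balance of mass. No phase space analysis and no parabolic comparison are needed, and the same argument covers every dimension and the case $p=1$.
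\end{abstract}

\section{Introduction}

This paper deals with the self-similar solutions to
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,\infty),
\end{equation}
in any dimension $N\geq1$, for
\begin{equation}\label{range}
m>1, \qquad \max\{-2,-N\}<\sigma<0, \qquad 1\leq p<p_c(\sigma):=1-\frac{\sigma(m-1)}{2}.
\end{equation}
Thus $\sigma\in(-2,0)$ if $N\geq2$ and $\sigma\in(-1,0)$ if $N=1$. In both cases $p<m$.

Parabolic equations with singular potentials have been much studied since the work of Baras and Goldstein \cite{BG84}. For Eq.~\eqref{eq1} with $p>m$, the Fujita exponent was found by Qi \cite{Qi98}, and global self-similar solutions are classified in \cite{ISS26}. If $\sigma=0$ and $1<p<m$, all non-trivial non-negative solutions blow up in finite time \cite{S4}. Iagar, Mu\~noz and S\'anchez \cite{IMS} discovered that the potential changes this picture: in the range \eqref{range} there is a unique compactly supported self-similar solution, and it is global in time. The limit case $p=p_c(\sigma)$ is treated in \cite{ILaS}. Iagar and Lauren\c{c}ot \cite{IL} later developed the theory of the Cauchy problem, and used the solution of \cite{IMS} to obtain grow-up rates and convergence to self-similarity. Our purpose is to give a simpler proof of the theorem of \cite{IMS}.

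\medskip

\noindent\textbf{Main result.} Set $L:=\sigma(m-1)+2(p-1)$, which is negative by \eqref{range}. The function
$$
u(x,t)=t^{\alpha}f(\xi), \qquad \xi=|x|t^{-\beta}, \qquad \alpha=-\frac{\sigma+2}{L}>0, \qquad \beta=-\frac{m-p}{L}>0,
$$
solves Eq.~\eqref{eq1} when its profile $f$ solves
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
The following statement is \cite[Theorem 1.1]{IMS}.

\begin{theorem}\label{th.1}
Assume \eqref{range}. Eq.~\eqref{ODE} has exactly one solution $f$ which satisfies
\begin{equation}\label{origin}
f(\xi)=\left[D-\frac{m-p}{m(N+\sigma)(\sigma+2)}\xi^{\sigma+2}+o(\xi^{\sigma+2})\right]^{1/(m-p)} \qquad \text{as } \xi\to0
\end{equation}
for some $D>0$, and which has an interface at some $\xi_0\in(0,\infty)$, that is,
\begin{equation}\label{interf}
f>0 \ \text{ on } (0,\xi_0), \qquad f(\xi_0)=0, \qquad (f^m)'(\xi_0)=0.
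\end{equation}
This solution is decreasing on $(0,\xi_0)$.
\end{theorem}

Neither $D$ nor $\xi_0$ is prescribed, and $f$ is extended by zero beyond $\xi_0$. In \cite{IMS} the expansion \eqref{origin} is written with the symbol $\sim$, and we have made the remainder explicit. The proof shows that, for uniqueness, it is enough that $f$ has a finite positive limit at the origin and, if $N=1$, that $f'(0)=0$.

\medskip

\noindent\textbf{Comments on the proofs and organization of the paper.} The only earlier proof that we know of is the one in \cite{IMS}. There, Eq.~\eqref{ODE} is turned into a three-dimensional dynamical system. Existence requires the study of all its critical points, finite and infinite, by means of center manifolds and the Poincar\'e hypersphere, with separate discussions for $N=1$, $N=2$ and $p=1$. Uniqueness uses a sliding argument, followed by a return to Eq.~\eqref{eq1}, where a time delay and the maximum principle exclude a contact at the interface.

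We work instead with the mass flux $J$, introduced in Section~\ref{sec.flux}. It changes sign at most once, and this gives the monotonicity of the profile. In Section~\ref{sec.exist} we shoot on the coefficient of the reaction term. A single inequality, Lemma~\ref{lem.key}, both bounds the shooting parameter and yields the contact condition in \eqref{interf}. In Section~\ref{sec.uniq} we compare two profiles of equal mass through the identity $J(\xi_0)=0$, so that contacts at the interface never have to be examined. These last two arguments are the contribution of this paper. Apart from calculus, we use only the contraction principle and the basic theory of ordinary differential equations.

Several ingredients are borrowed. The rescaling \eqref{resc} and the sliding in Lemma~\ref{lem.slide} are those of \cite[Lemma 5.1]{IMS}, where the technique is credited to \cite{IV10, YY}; see also \cite{ILS}. Lemma~\ref{lem.mono}(a) is the counterpart of \cite[Lemma 4.3]{IMS}. Direct shooting for self-similar profiles is classical \cite{HW82, PT86}, and so is the use of flux-type auxiliary functions, see for instance \cite{BV06}. Comparing profiles of equal mass is standard for the porous medium equation \cite{VPME}, and \eqref{cut} below is a classical single crossing inequality, in the spirit of \cite{KN63}. We prove all of these facts in the form in which we need them.

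\section{The mass flux. Local analysis and monotonicity}\label{sec.flux}

Let $q:=2/(m-1)$ and $\kappa:=\alpha+N\beta$. The definitions of $\alpha$, $\beta$ and $L$ give
\begin{equation}\label{const}
\beta q-\alpha=\frac{1}{m-1}>0, \qquad \sigma+(p-1)q=\frac{L}{m-1}<0.
\end{equation}
We insert a coefficient $\lambda\geq0$ in Eq.~\eqref{ODE} and consider
\begin{equation}\label{ODEl}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\lambda\xi^{\sigma}f^p=0.
\end{equation}
In terms of the \emph{flux} $J$, this equation reads
\begin{equation}\label{flux}
J:=\xi^{N-1}(f^m)'+\beta\xi^Nf, \qquad J'=\xi^{N-1}\left(\kappa f-\lambda\xi^{\sigma}f^p\right).
\end{equation}
A positive solution $f\in C([0,\xi_0))\cap C^2((0,\xi_0))$ to Eq.~\eqref{ODEl} is called \emph{regular} if $J(\xi)\to0$ as $\xi\to0$. Since $N+\sigma>0$ and $\sigma<0$, integrating \eqref{flux} shows that a regular solution satisfies
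\begin{equation}\label{deriv}
(f^m)'(\xi)=-\frac{\lambda f(0)^p}{N+\sigma}\,\xi^{\sigma+1}+o(\xi^{\sigma+1}) \qquad \text{as } \xi\to0.
\end{equation}
A \emph{$\lambda$-profile} is a regular solution with $\xi_0<\infty$ and $f(\xi_0)=J(\xi_0)=0$, extended by zero to $[0,\infty)$. For a $\lambda$-profile, \eqref{flux} gives the \emph{balance of mass}
\begin{equation}\label{balance}
\kappa\int_0^\infty\xi^{N-1}f\,d\xi=\lambda\int_0^\infty\xi^{N-1+\sigma}f^p\,d\xi,
\end{equation}
and we call $\int_0^\infty\xi^{N-1}f\,d\xi$ the mass of $f$. By direct substitution, the rescaling
\begin{equation}\label{resc}
S_kf(\xi):=k^qf(\xi/k), \qquad k>0,
\end{equation}
maps $\lambda$-profiles to $\lambda k^{-L/(m-1)}$-profiles and multiplies the mass by $k^{N+q}$. Notice that both exponents are positive.

\begin{lemma}\label{lem.equiv}
The solutions to Eq.~\eqref{ODE} satisfying \eqref{origin} and \eqref{interf} are exactly the $1$-profiles.
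\end{lemma}

\begin{proof}
When $f(\xi_0)=0$, the conditions $J(\xi_0)=0$ and $(f^m)'(\xi_0)=0$ are equivalent. If $f$ is regular, we obtain \eqref{origin} by inserting \eqref{deriv} in $(f^{m-p})'=\frac{m-p}{m}f^{-p}(f^m)'$ and integrating. Conversely, assume \eqref{origin}. Then $J'$ is integrable near the origin, so $J$ and $\xi^{N-1}(f^m)'$ have a common finite limit $c$ there. If $c\neq0$ and $N\geq2$, then $f^m$ is unbounded. If $c\neq0$ and $N=1$, then $f^m(\xi)-f^m(0)\sim c\xi$, while $\sigma+2>1$. Both contradict \eqref{origin}, hence $c=0$.
\end{proof}

\begin{lemma}[The Cauchy problem]\label{lem.cauchy}
For each $\lambda\geq0$, Eq.~\eqref{ODEl} has a unique maximal regular solution $f(\cdot;\lambda)$ with $f(0;\lambda)=1$, defined on an interval $[0,\xi_0(\lambda))$. If $0<\xi<\xi_0(\lambda)$, then $f(\xi;\mu)$ and $J(\xi;\mu)$ are defined and continuous for $\mu\geq0$ near $\lambda$.
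\end{lemma}

\begin{proof}
For $v=f^m$, the problem is equivalent to
$$
v(\xi)=1-\beta\int_0^\xi rv^{1/m}\,dr+\int_0^\xi r^{1-N}\int_0^r s^{N-1}\left(\kappa v^{1/m}-\lambda s^{\sigma}v^{p/m}\right)ds\,dr.
$$
Let $\lambda$ vary in a bounded set and let $\delta\leq1$. On the ball $\|v-1\|_\infty\leq1/2$ of $C([0,\delta])$, the right hand side differs from $1$ by at most $C\delta^{\sigma+2}$, and it is Lipschitz in $(v,\lambda)$ with constant $C\delta^{\sigma+2}$. For small $\delta$ it therefore has a unique fixed point, which depends continuously on $\lambda$. For $\xi\geq\delta$, \eqref{flux} is a first order system for $(v,J)$ that is smooth in $\{v>0\}$. The usual theorems on continuation and continuous dependence complete the proof.
\end{proof}

We associate to a regular solution the functions
$$
y:=\frac{\xi f'}{f}, \qquad w:=\xi^2f^{1-m}, \qquad z:=\xi^{\sigma}f^{p-1}.
$$

\begin{lemma}[Sign of the flux]\label{lem.mono}
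Let $f$ be a regular solution on $[0,\xi_0)$, with $\lambda>0$.
\begin{enumerate}
\item[(a)] The function $w$ is strictly increasing and $z$ is strictly decreasing.
\item[(b)] If $J(b)\leq0$ for some $b\in(0,\xi_0]$, then $J<0$ and $f'<0$ on $(0,b)$.
\end{enumerate}
In particular, every $\lambda$-profile is decreasing on its support.
\end{lemma}

\begin{proof}
(a) Multiplied by $\xi^2f^{-m}$, Eq.~\eqref{ODEl} becomes
$$
m\xi y'+my(my+N-2)+w(\beta y-\alpha+\lambda z)=0.
$$
By \eqref{deriv}, $y\to0$ as $\xi\to0$. At a first point where $y=q$ we would have $y'\geq0$, and the left hand side would be positive, since $mq>2$ and $\beta q>\alpha$. Hence $y<q$ everywhere, and \eqref{const} gives
$$
\frac{\xi w'}{w}=2-(m-1)y>0, \qquad \frac{\xi z'}{z}=\sigma+(p-1)y\leq\sigma+(p-1)q<0.
$$

(b) We have $J'=\xi^{N-1}f(\kappa-\lambda z)$, where $z$ decreases from $+\infty$. Thus $J$ starts from zero, decreases strictly on an initial interval, and increases strictly on the rest of $(0,\xi_0)$, if any. So $J(b)\leq0$ forces $J<0$ on $(0,b)$, and there $(f^m)'<-\beta\xi f<0$.
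\end{proof}

\section{Proof of Theorem \ref{th.1}: existence}\label{sec.exist}

Consider the set
$$
\mathcal{A}:=\{\lambda\geq0:\ J(\xi;\lambda)>0 \text{ for some } \xi\in(0,\xi_0(\lambda))\}.
$$
It is open in $[0,\infty)$ by Lemma~\ref{lem.cauchy}. It contains $0$, because $J'>0$ when $\lambda=0$. We will show that $\sup\mathcal{A}$ produces a profile. Set
$$
K:=(\kappa+N\beta)\max\left\{1,\frac{m}{2\beta^2}\right\}.
$$

\begin{lemma}\label{lem.key}
Let $\lambda\in\mathcal{A}$, $\lambda>0$, and $f=f(\cdot;\lambda)$. Then $\lambda\leq K^{1-\sigma/2}$, and $J>-\beta\xi^Nf$ at every point where $w>K$.
\end{lemma}

\begin{proof}
Let $H:=J+\beta\xi^Nf=\xi^{N-1}[(f^m)'+2\beta\xi f]$. By \eqref{deriv}, $H<0$ near the origin. By Lemma~\ref{lem.mono}(b), $J$ stays positive once it is positive, so $H>0$ from some point on. Therefore $H$ has a last zero $\eta\in(0,\xi_0(\lambda))$, with $H>0$ to its right and $H'(\eta)\geq0$. Now
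$$
H'=\xi^{N-1}f\,(\kappa+N\beta+\beta y-\lambda z),
$$
and $H(\eta)=0$ means that $y(\eta)=-2\beta w(\eta)/m$. It follows that
$$
\lambda z(\eta)+\frac{2\beta^2}{m}w(\eta)\leq\kappa+N\beta,
$$
whence $\lambda z(\eta)\leq K$ and $w(\eta)\leq K$. As $w$ is increasing, every point where $w>K$ lies to the right of $\eta$, which proves the second claim. For the first one, $J(\eta)<0$ and Lemma~\ref{lem.mono}(b) give $f(\eta)<1$. Since $L<0$ and $\sigma<0$,
$$
\lambda\leq\lambda f(\eta)^{L/2}=\lambda z(\eta)\,w(\eta)^{-\sigma/2}\leq K^{1-\sigma/2}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}, existence part]
The set $\mathcal{A}$ is open in $[0,\infty)$, bounded, and contains $0$. So $\lambda_*:=\sup\mathcal{A}$ is positive, finite, and not in $\mathcal{A}$. Let $f=f(\cdot;\lambda_*)$ and $\xi_0=\xi_0(\lambda_*)$. Then $J\leq0$ on $(0,\xi_0)$, that is, $(f^m)'\leq-\beta\xi f$, and an integration gives
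$$
0<f(\xi)^{m-1}\leq1-\frac{\beta(m-1)}{2m}\xi^2, \qquad \xi\in(0,\xi_0).
$$
Hence $\xi_0<\infty$. Since $f$ is decreasing and $J'$ is bounded near $\xi_0$, both $f$ and $J$ have finite limits at $\xi_0$. We must have $f(\xi_0)=0$, as otherwise the solution could be continued.

Consequently $w(\xi)>K$ for all $\xi<\xi_0$ close to $\xi_0$. Fix such a point $\xi$ and take $\lambda_n\in\mathcal{A}$ with $\lambda_n\to\lambda_*$. By Lemma~\ref{lem.cauchy}, $w(\xi;\lambda_n)>K$ for large $n$. Applying Lemma~\ref{lem.key} to $\lambda_n$ and passing to the limit, we get
$$
-\beta\xi^Nf(\xi)\leq J(\xi)\leq0.
$$
Letting $\xi\to\xi_0$ gives $J(\xi_0)=0$, so $f$ is a $\lambda_*$-profile. For $k=\lambda_*^{(m-1)/L}$, the function $S_kf$ is a $1$-profile. It satisfies \eqref{origin} and \eqref{interf} by Lemma~\ref{lem.equiv}, and it is decreasing on its support by Lemma~\ref{lem.mono}.
\end{proof}

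\section{Proof of Theorem \ref{th.1}: uniqueness}\label{sec.uniq}

We first show that two profiles cross at most once, and that the one with the larger coefficient lies above before the crossing.

\begin{lemma}[Single crossing]\label{lem.slide}
Let $F$ be a $\lambda$-profile and $G$ a $\mu$-profile, with $\lambda\geq\mu>0$. If $F(b)>G(b)$ for some $b>0$, then $F\geq G$ on $[0,b]$.
\end{lemma}

\begin{proof}
Since $F$ is non-increasing, $S_kF\geq k^qF(b)>0$ on $[0,b]$ for all $k\geq1$. Thus $S_kF\geq G$ on $[0,b]$ for large $k$, and by continuity there is a least $k\geq1$ with this property. Assume for contradiction that $k>1$. By minimality, the function $W:=(S_kF)^m-G^m$, which is non-negative on $[0,b]$, vanishes at some $\eta\in[0,b]$. We have $\eta<b$, because $S_kF(b)\geq F(b)>G(b)$, and also $G(\eta)=S_kF(\eta)>0$. Recall that $S_kF$ is a $\nu$-profile with $\nu=\lambda k^{-L/(m-1)}>\mu$.

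If $\eta>0$, then $S_kF$ and $G$ have the same value and the same derivative at $\eta$. Subtracting their equations, we find
$$
W''(\eta)=-(\nu-\mu)\eta^{\sigma}G(\eta)^p<0,
$$
which is impossible at a minimum point. If $\eta=0$, then \eqref{deriv} gives
$$
W'(\xi)=-\frac{(\nu-\mu)G(0)^p}{N+\sigma}\,\xi^{\sigma+1}+o(\xi^{\sigma+1}),
$$
so $W<0$ for small $\xi>0$, again a contradiction. Hence $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}, uniqueness part]
Let $f$ and $G$ be two $1$-profiles, labelled so that the mass of $f$ does not exceed that of $G$. Choose $k\geq1$ such that $F:=S_kf$ has the same mass as $G$. Then $F$ is a $\lambda$-profile with $\lambda=k^{-L/(m-1)}\geq1$, and \eqref{balance} gives
\begin{equation}\label{equal}
\lambda\int_0^\infty\xi^{N-1+\sigma}F^p\,d\xi=\int_0^\infty\xi^{N-1+\sigma}G^p\,d\xi.
\end{equation}
Assume for contradiction that $F\neq G$. As the masses are equal, the bounded open set $\{\xi>0:F(\xi)>G(\xi)\}$ is not empty. Let $b$ be its supremum. By Lemma~\ref{lem.slide}, applied at the points of this set,
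$$
F\geq G \ \text{ on } [0,b], \qquad F\leq G \ \text{ on } [b,\infty).
$$
Write $\xi^{\sigma}(F^p-G^p)=c(\xi)(F-G)$, where
$$
c(\xi):=p\,\xi^{\sigma}\int_0^1\big[\theta F(\xi)+(1-\theta)G(\xi)\big]^{p-1}d\theta,
$$
that is, $c(\xi)=\xi^{\sigma}$ if $p=1$. Since $\sigma<0$, $p\geq1$ and $F$, $G$ are non-increasing, $c$ is non-increasing on $(0,\infty)$ and strictly decreasing where $F>0$. Thus $(c(\xi)-c(b))(F-G)$ is non-negative everywhere, and positive where $F>G$. Using again that the masses are equal, we obtain
\begin{equation}\label{cut}
\int_0^\infty\xi^{N-1+\sigma}(F^p-G^p)\,d\xi=\int_0^\infty\xi^{N-1}\big(c(\xi)-c(b)\big)(F-G)\,d\xi>0.
\end{equation}
This contradicts \eqref{equal}, because $\lambda\geq1$. Therefore $F=G$. Then \eqref{equal} forces $\lambda=1$, so $k=1$ and $f=G$. In view of Lemma~\ref{lem.equiv}, the proof is complete.
\end{proof}

\noindent\textbf{Remark.} The flux also gives the precise behavior at the interface, obtained in \cite[Lemma 2.2]{IMS} from a stable manifold. Integrating \eqref{flux} on $(\xi,\xi_0)$ and using that $f$ decreases, we get $0\leq-J(\xi)\leq\kappa f(\xi)(\xi_0^N-\xi^N)/N$. Hence
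$$
\frac{m}{m-1}(f^{m-1})'(\xi)=-\beta\xi+\frac{J(\xi)}{\xi^{N-1}f(\xi)}\longrightarrow-\beta\xi_0 \qquad \text{as } \xi\to\xi_0, \ \xi<\xi_0.
$$

\end{document}
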